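\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\1}{\mathbf 1}
\newcommand{\ex}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathsf L}
\newcommand{\e}{\varepsilon}
\newcommand{\wT}{\widetilde T}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Intrinsic ultracontractivity for quantum fields]{Intrinsic ultracontractivity and ground state domination for interacting quantum fields}
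\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key-words}: ground state transformation, intrinsic ultracontractivity, ground state domination, non-local operator, $P(\phi)_2$ model, $\phi^4_3$ model, correlation inequalities.\\
2020 \emph{MS Classification}: Primary 47D08, 81T08; Secondary 60G51, 82B20}

\begin{abstract}
We prove that the ground state-transformed semigroups of self-interacting scalar quantum fields on a torus are ultracontractive, although the free semigroup is only hypercontractive. For polynomial interactions of degree $2n\ge4$ and a class of non-local one-particle operators which includes that of the $P(\phi)_2$ model, the logarithm of the $L^1$--$L^\infty$ norm has exact order $t^{-(n+1)/(n-1)}$ as $t\to0$. In particular, the vacuum dominates every eigenfunction pointwise. For every continuum limit of the lattice $\phi^4_3$ model on $\R\times(\R/\ell\Z)^2$, with arbitrary coupling $\lambda>0$ and arbitrary mass, the joint law of two half-cylinders at a small distance $t$ is comparable with the product of its marginals up to the factor $\exp(C\ell^2/(\lambda t^3))$. This rests on a maximum principle for the magnetization which is uniform in the ultraviolet cutoff.
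\end{abstract}
\maketitle

\section{Introduction}

Contractivity estimates for Schr\"odinger semigroups originate in quantum field theory. Nelson \cite{N} derived the stability of the quartic interaction from the $L^2$--$L^p$ smoothing of the free Bose field, and this kind of smoothing has been valued ever since because it persists in infinitely many dimensions \cite{G75}. For an interacting system one asks how much smoothing there is in the measure defined by its own ground state. The question has been answered mostly for finitely many degrees of freedom: for anharmonic oscillators in \cite{E,R,DS}, and for non-local Schr\"odinger operators in \cite{KL,KKL,CW,KS,BK}, among others. Here we answer it for self-interacting scalar fields on a torus.

Let $H$ be a Hamiltonian on $L^2(\gamma)$ with lowest eigenvalue $E_0$ and normalized ground state $\Omega>0$. Its \emph{ground state-transformed semigroup} is the Markov semigroup
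\[
\wT_tF=e^{tE_0}\,\Omega^{-1}e^{-tH}(F\Omega),\qquad F\in L^2(\mu),\quad \mu=\Omega^2\gamma .
\]
One calls $e^{-tH}$ \emph{intrinsically hypercontractive} (IHC) if, for each finite $p$, $\wT_t$ maps $L^2(\mu)$ into $L^p(\mu)$ for large $t$. It is \emph{intrinsically supercontractive} (ISC) if this holds for all $t>0$, and \emph{intrinsically ultracontractive} (IUC) if it holds for all $t>0$ with $p=\infty$. For $-\Delta+V$ these properties are distinct \cite{DS}. Kaleta, Kwa\'snicki and L\H orinczi \cite{KKL} found that the hierarchy collapses for a large class of non-local Schr\"odinger operators: ISC implies IUC, and IHC implies the $L^\infty$ bound for large times. Their tool is \emph{ground state domination}, a comparison of $e^{-tH}\1$ with $\Omega$ which relies on pointwise estimates of $\Omega$. For a quantum field, $\Omega$ depends on infinitely many variables, the potential is neither convex nor bounded from below, and the free semigroup has only the weakest of the three properties.

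The closest earlier results known to us in infinite dimensions are the following. Gross \cite{G24} proved, with dimension-free bounds, that IHC is stable under perturbations $V$ for which $e^{V}$ and $e^{-V}$ have suitable moments. The condition on $e^V$ excludes polynomials of degree four and higher. Barashkov and Gunaratnam \cite{BG} showed that the $\phi^4_3$ Hamiltonian on a torus has discrete spectrum, and proved a Perron--Frobenius theorem for its ground state. For the Langevin dynamics of stochastic quantization, a different semigroup whose drift is explicit, a logarithmic Sobolev inequality \cite{BD} and bounds independent of the boundary data \cite{MW} are available. Explicit dissipative drifts are also known to produce ultracontractivity in infinite dimensions \cite{DRW}. We know of no earlier proof of IUC for an interacting field.

We show that interacting fields have the strongest property in the hierarchy. Section 2 contains the general framework. In Section 3 we treat polynomial interactions of degree $2n\ge4$, with a one-particle operator generated by a L\'evy process. The relativistic process on a circle gives the $P(\phi)_2$ model. We prove (Theorem \ref{thm:P}) that
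\[
\log\|\wT_t\|_{L^1(\mu)\to L^\infty(\mu)}\asymp t^{-(n+1)/(n-1)},\qquad t\to0,
\]
and deduce ground state domination and pointwise bounds on all eigenfunctions (Corollary \ref{cor:P}). In Section 4 we prove IUC for the $\phi^4_3$ model, for all values of the coupling and the mass (Theorem \ref{thm:3}). There we work with the Euclidean measure, since the interaction is no longer a function on the free Gaussian space.

The two proofs are different. The first combines Rosen's lemma \cite{R,DS} with a strengthened form of Nelson's estimate, and with a lower bound on $\Omega$ obtained by steering the field to zero, in the spirit of the variational method of \cite{BGu}. The second reduces IUC to a bound on the free energy of an interface between very large boundary values of opposite signs. An inequality of Bricmont, Lebowitz and Pfister \cite{BLP} controls this free energy by the magnetization. The main new step is a bound of Keller--Osserman type for the magnetization, uniform in the lattice spacing (Proposition \ref{prop:KO}). It uses the random walk methods of Brydges, Fr\"ohlich, Sokal and Spencer \cite{BFSp,BFS1,BFS2}.

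\subsection*{Notation}
Positive constants are denoted by $C,c,c_i$ and $K$. Unless numbered, they may change from line to line. We write $\Ent_\gamma(g)=\int g\log g\,d\gamma-\int g\,d\gamma\,\log\int g\,d\gamma$ and $\log^-y=\max(-\log y,0)$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{Ground state domination properties}

In this section $H$ is a self-adjoint operator on $L^2(\gamma)$, bounded from below. We assume that $e^{-tH}$ is positivity improving, and that $E_0=\inf\operatorname{Spec}H$ is an eigenvalue with normalized eigenfunction $\Omega>0$. Let $Q$ be the quadratic form of $H-E_0$, and put
\[
D(t)=\log\|\wT_t\|_{L^1(\mu)\to L^\infty(\mu)}=2\log\|\wT_{t/2}\|_{L^2(\mu)\to L^\infty(\mu)}.
\]
If $D(t)<\infty$, then $\wT_t$ has a kernel $\widetilde u_t\le e^{D(t)}$ with respect to $\mu$.

\begin{definition}[\textbf{Intrinsic ultracontractivity}]\label{def}
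\leavevmode
\begin{itemize}
\item[(i)] The semigroup $e^{-tH}$ is IUC if $D(t)<\infty$ for all $t>0$.
\item[(ii)] The law $\nu$ of a random field which is stationary in the time variable $\tau$ is IUC if for every $t>0$ there is $D<\infty$ such that
\begin{equation}\label{eq:psi}
e^{-D}\,\nu(F)\nu(G)\le\nu(FG)\le e^{D}\,\nu(F)\nu(G)
\end{equation}
for all $F,G\ge0$ measurable with respect to the field in $\{\tau<0\}$ and $\{\tau>t\}$, respectively.
\end{itemize}
\end{definition}

For the stationary Markov process with semigroup $\wT_t$, property (ii) says that the kernels $\widetilde u_t$ are bounded above and below. By the next lemma, whose content is standard, (i) and (ii) then agree.

\begin{lemma}\label{lem:cons}
If $e^{-tH}$ is IUC, then the following hold.
\begin{itemize}
\item[(i)] $|e^{-tH}f|\le e^{-tE_0+D(2t)/2}\|f\|_{L^2(\gamma)}\,\Omega$ for all $f\in L^2(\gamma)$.
\item[(ii)] $H$ has discrete spectrum $E_0<E_1\le\dots$, and its normalized eigenfunctions satisfy $|\Omega_k|\le e^{t(E_k-E_0)+D(2t)/2}\,\Omega$ for all $t>0$.
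\item[(iii)] Each $\widetilde u_t$ is bounded away from zero, and $|\widetilde u_t-1|\le Ce^{-(E_1-E_0)t}$ for $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the $L^2$--$L^\infty$ bound applied to $f/\Omega$. The operator $\wT_t$ is Hilbert--Schmidt, so (ii) follows. For the second claim in (iii), write $\wT_t-\mu=\wT_{1/4}(\wT_{t-1/2}-\mu)\wT_{1/4}$. For the first, note that $A_x=\{\widetilde u_t(x,\cdot)\ge\frac12\}$ has measure at least $\eta=e^{-D(t)}/2$, and that $\widetilde u_{3t}(x,y)\ge\frac14\av{\1_{A_x},\wT_t\1_{A_y}}$. The set of functions $0\le g\le1$ with $\mu(g)\ge\eta$ is weakly compact in $L^2(\mu)$. On pairs of such functions $\av{g,\wT_tg'}$ is positive and weakly continuous, hence bounded away from zero.
\end{proof}

\begin{lemma}[Rosen, Davies--Simon]\label{lem:rosen}
Let $\beta>0$. Suppose that for all $\delta\in(0,1]$ and all normalized $f$ in the domain of $Q$,
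\[
\Ent_\gamma(f^2)+2\int f^2\log^-\Omega\,d\gamma\le C\big(\delta Q(f)+\delta^{-\beta}\big).
\]
Then $D(t)\le C't^{-\beta}$ for $t\in(0,1]$.
\end{lemma}

\begin{proof}
For $F=f/\Omega$ we have $\Ent_\mu(F^2)=\Ent_\gamma(f^2)-2\int f^2\log\Omega\,d\gamma$. Hence $\int F^2\log F\,d\mu\le\eta Q(F\Omega)+c(1+\eta^{-\beta})$ for all $\eta>0$ and all normalized $F\ge0$. By \cite[Lem.~2.2.6, Th.~2.2.7]{Da}, this gives
\[
\log\|\wT_t\|_{2\to\infty}\le\int_2^\infty 2c\big(1+\eta(p)^{-\beta}\big)\frac{dp}{p^2}\qquad\text{whenever}\quad\int_2^\infty\eta(p)\frac{dp}p=t .
\]
Take $\eta(p)=\theta t(2/p)^\theta$ with $\theta=1/(2\beta)$.
\end{proof}

\section{Polynomial interactions with non-local one-particle operators}

\subsection{Underlying L\'evy processes and the corresponding Hamiltonians}
Let $\T=(\R/\ell\Z)^d$ and $m>0$. Let $L$ be the generator of a symmetric L\'evy process with characteristic exponent $\psi$, projected to $\T$. We put $\omega=m-L$ and make two assumptions.
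\begin{itemize}
\item[\textbf{(A1)}] $\psi(k)\ge c|k|^d$ for all large $k$.
\item[\textbf{(A2)}] $P$ is a real polynomial of degree $2n\ge4$ with leading coefficient $a>0$.
\end{itemize}
Constants in this section may depend on all these data. We set $\beta=(n+1)/(n-1)$ and $\varrho(t)=1+\log(1/t)$.

Let $(e_j)_{j\ge0}$ be the real trigonometric basis of $L^2(\T)$, with $e_0$ constant, ordered so that the eigenvalues $\omega_j$ of $\omega$ increase. By (A1), $\omega_j\ge c(1+j)$. Since $L$ generates a Markov process, $S_t=e^{-t\omega}$ is a contraction on every $L^p(\T)$.

The field is $\phi=\sum_jq_je_j$. Under the measure $\gamma$ the $q_j$ are independent centred Gaussian variables with variances $1/(2\omega_j)$. The free Hamiltonian $H_0$ is the operator of the form $\cE(f)=\frac12\sum_j\int(\partial_jf)^2d\gamma$. It generates the process $X_s=S_s\phi+Z_s$, where $dZ=-\omega Z\,ds+dB$, $Z_0=0$, and $B$ is a cylindrical Brownian motion on $L^2(\T)$. Gross's inequality \cite{G75} reads $\Ent_\gamma(f^2)\le\frac2m\cE(f)$. Together with the entropy inequality it gives
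\begin{equation}\label{eq:fed}
\int Yf^2d\gamma\le\tfrac12\cE(f)+\tfrac m4\log\int e^{4Y/m}d\gamma,\qquad\|f\|_2=1 .
\end{equation}

Wick powers are defined by $\wick{y^k}_v=\ex(y+i\sqrt v\,\xi)^k$, with $\xi$ standard normal. By Young's inequality,
\begin{equation}\label{eq:wick}
\tfrac a2y^{2n}-C(1+v)^n\le\wick{P(y)}_v\le Cy^{2n}+C(1+v)^n .
\end{equation}
The variance $v_t$ of $S_t\phi(x)$ does not depend on $x$, and $v_t\le C\varrho(t)$ for $t\le1$. Put
\[
V_t=\int_\T\wick{P(S_t\phi(x))}_{v_t}\,dx,\qquad U_t=\int_\T|S_t\phi(x)|^{2n}dx .
\]
The next lemma is Nelson's estimate, with part of the leading term retained.

\begin{lemma}\label{lem:nelson}
The limit $V=\lim_{s\to0}V_s$ exists in $L^p(\gamma)$ for every $p<\infty$, and
\[
\log\int\exp\big(p(\tfrac a2U_t-V)\big)d\gamma\le C(p)\varrho(t)^n,\qquad t\in(0,1].
\]
\end{lemma}

\begin{proof}
The covariance of $S_s\phi(x)$ and $S_{s'}\phi(0)$ is $\Gamma_{s+s'}(x)$, where $\Gamma_s$ is the kernel of $S_s/(2\omega)$. For $2\le p<\infty$, the Hausdorff--Young inequality and $\omega_j\ge c(1+j)$ give $\|\Gamma_s\|_p\le C$ and $\|\Gamma_s-\Gamma_{s'}\|_p\le Cs^{1/p}$ for $s'\le s\le2$. The integrals of the $k$-th Wick powers of $S_s\phi$ and $S_{s'}\phi$ have covariance $k!\,|\T|\int\Gamma_{s+s'}^k$. So $V$ exists and $\|V-V_s\|_2\le Cs^{1/4}$. Gaussian hypercontractivity gives $\|V-V_s\|_p\le p^n\|V-V_s\|_2$, and therefore
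\[
\gamma(|V-V_s|>1)\le C\exp(-cs^{-1/(4n)}).
\]
For $s\le t$ we have $U_t\le U_s$, because $S_{t-s}$ contracts $L^{2n}(\T)$. Thus \eqref{eq:wick} yields
\[
Y:=\tfrac a2U_t-V\le c_1\varrho(s)^n+|V-V_s| .
\]
Taking $s=te^{-j}$ for $j\ge0$, we obtain
\[
\int e^{pY}d\gamma\le e^{p(c_1\varrho(t)^n+1)}+C\sum_{j\ge0}\exp\Big(pc_1(\varrho(t)+j+1)^n+p-ce^{(\varrho(t)+j-1)/(4n)}\Big).
\]
The series is bounded uniformly in $t$.
\end{proof}

In particular, $V$ and $e^{-V}$ belong to $L^p(\gamma)$ for all $p<\infty$. Under these conditions the following is classical \cite{G72,SH,Si}. The form sum $H=H_0+V$ is self-adjoint and bounded from below. The semigroup $e^{-tH}$ is positivity improving and is given by the Feynman--Kac formula for $X$. The number $E_0$ is a simple eigenvalue, with eigenfunction $\Omega>0$. So Section 2 applies.

\subsection{Form bounds and a lower bound on the ground state}
In this subsection $f$ is a normalized element of the domain of $Q$, and $t,\delta\in(0,1]$. Lemma \ref{lem:nelson} and \eqref{eq:fed} give
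\begin{equation}\label{eq:coer}
\tfrac12\cE(f)+\tfrac a2\int U_tf^2d\gamma\le Q(f)+C\varrho(t)^n .
\end{equation}
Since $\delta^{-1}y^2\le\delta y^{2n}+\delta^{-\beta}$, it follows that
\begin{equation}\label{eq:quad}
\delta^{-1}\int\|S_{\delta/2}\phi\|_2^2\,f^2d\gamma\le C\big(\delta Q(f)+\delta^{-\beta}\big).
\end{equation}

\begin{lemma}\label{lem:ent}
We have $\Ent_\gamma(f^2)\le C(\delta Q(f)+\delta^{-\beta})$.
\end{lemma}

\begin{proof}
Let $\gamma_w$ be the centred normal law with variance $1/(2w)$. It satisfies $\Ent_{\gamma_w}(g^2)\le w^{-1}\int g'^2d\gamma_w$, which we use for the modes with $\omega_j\ge1/\delta$. For $w<1/\delta$ let
\[
\rho=d\gamma_{1/\delta}/d\gamma_w=(\delta w)^{-1/2}e^{-(1/\delta-w)q^2}.
\]
Then
\begin{align*}
\Ent_{\gamma_w}(g^2)&=\Ent_{\gamma_{1/\delta}}(g^2/\rho)+\int g^2\log\rho\,d\gamma_w\\
&\le\int\Big(2\delta g'^2+2\delta^{-1}q^2g^2+\tfrac12g^2\log\tfrac1{\delta w}\Big)d\gamma_w .
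\end{align*}
At most $C/\delta$ modes have $\omega_j<1/\delta$, and the sum of $q_j^2$ over these modes is at most $e\|S_{\delta/2}\phi\|_2^2$. By subadditivity of entropy,
\[
\Ent_\gamma(f^2)\le4\delta\cE(f)+2e\,\delta^{-1}\int\|S_{\delta/2}\phi\|_2^2f^2d\gamma+C\delta^{-1}\varrho(\delta).
\]
Now use \eqref{eq:coer}, \eqref{eq:quad} and $\beta>1$.
\end{proof}

\begin{lemma}\label{lem:low}
For $\gamma$-almost every $\phi$,
\[
\log^-\Omega(\phi)\le C\int_0^\delta U_s\,ds+\delta^{-1}\|S_{\delta/2}\phi\|_2^2+C .
\]
\end{lemma}

\begin{proof}
Following Aida \cite{A}, we test the eigenvalue equation with $1/(\Omega+\eta)$, $\eta>0$. This gives
\[
\cE(\log(\Omega+\eta))=\int(V-E_0)\frac{\Omega}{\Omega+\eta}\,d\gamma\le\|V-E_0\|_1 .
\]
By the Gaussian Poincar\'e inequality, the functions $\log(\Omega+\eta)$ have bounded variances. They converge almost everywhere to a finite limit as $\eta\to0$, so $\log\Omega\in L^2(\gamma)$.

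Let $\chi=1$ on $[0,\delta/2]$ and $\chi=0$ on $[\delta,1]$, with $\chi$ linear in between. Put $X'_s=\chi(s)S_s\phi+Z_s$. This process has the additional drift $\chi'(s)S_s\phi$. By the Cameron--Martin theorem, its relative entropy with respect to $X$ is
\[
\tfrac12\int_0^1\chi'(s)^2\|S_s\phi\|_2^2\,ds\le\delta^{-1}\|S_{\delta/2}\phi\|_2^2 .
\]
We change measure in $\Omega(\phi)=e^{E_0}\ex[e^{-\int_0^1V(X_s)ds}\,\Omega(X_1)]$ and apply Jensen's inequality:
\begin{equation}\label{eq:jensen}
-\log\Omega(\phi)\le-E_0+\delta^{-1}\|S_{\delta/2}\phi\|_2^2+\int_0^1\ex V(X'_s)\,ds-\ex\log\Omega(Z_1).
\end{equation}

The law of $Z_s$ has a density with respect to $\gamma$ which is bounded by $\prod_j(1-e^{-2s\omega_j})^{-1/2}<\infty$. Hence the last term is a finite constant. Also, $\chi(s)S_s\phi$ is a Cameron--Martin vector, so the law of $X_s'$ has a density in $L^2(\gamma)$, with norm locally bounded in $s>0$. For $s\le\delta/2$ we have $X'_s=X_s$, and $\ex\int_0^1|V(X_s)|ds<\infty$ for almost every $\phi$ by stationarity. This justifies the use of Fubini's theorem in \eqref{eq:jensen}.

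Finally, $S_rZ_s(x)$ has variance $v_r-v_{r+s}$. Therefore
\[
\ex V(X_s')=\lim_{r\to0}\ex V_r(X'_s)=\int_\T\wick{P(\chi(s)S_s\phi(x))}_{v_s}dx\le C\1_{\{s\le\delta\}}U_s+C\varrho(s)^n
\]
by \eqref{eq:wick}. The function $\varrho^n$ is integrable on $(0,1)$, which completes the proof.
\end{proof}

\subsection{Intrinsic ultracontractivity and its exact order}

\begin{theorem}[\textbf{IUC for polynomial interactions}]\label{thm:P}
Under (A1) and (A2), the semigroup $e^{-tH}$ is IUC, and
\[
c\,t^{-(n+1)/(n-1)}-C\le D(t)\le C\,t^{-(n+1)/(n-1)},\qquad t\in(0,1].
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:low}, \eqref{eq:coer} and \eqref{eq:quad} give $\int f^2\log^-\Omega\,d\gamma\le C(\delta Q(f)+\delta^{-\beta})$. The upper bound now follows from Lemmas \ref{lem:ent} and \ref{lem:rosen}.

For the lower bound we begin with an Agmon estimate for the constant mode. H\"older's inequality gives $U_1\ge cq_0^{2n}$, so by \eqref{eq:coer},
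\[
Q(f)\ge\int(c_1q_0^{2n}-c_2)f^2d\gamma .
\]
For a bounded Lipschitz function $g$ of $q_0$ we have $Q(e^g\Omega)=\frac12\int g'^2e^{2g}d\mu$. Take $g=\min(\theta|q_0|^{n+1},k)$ with $\theta^2(n+1)^2=c_1$. Then $\int(\frac12c_1q_0^{2n}-c_2)e^{2g}d\mu\le0$, so $\int e^{2g}d\mu$ is bounded uniformly in $k$. Consequently $\mu(q_0\ge y)\le Ce^{-2\theta y^{n+1}}$ for $y\ge0$.

Fix a non-zero $\chi\in C_c^\infty(0,1)$, and let $f$ be the normalized multiple of $\chi(q_0-y)e^{mq_0^2/2}$. The conditional expectation of $V$ given $q_0$ is a polynomial of degree $2n$, so $Q(f)\le C(1+y^{2n})$. For $F=f/\Omega$, the inequalities of Jensen and Cauchy--Schwarz give
\[
e^{-tQ(f)}\le\av{F,\wT_tF}_{L^2(\mu)}\le e^{D(t)}\|F\|_{L^1(\mu)}^2\le e^{D(t)}\mu(q_0\ge y).
\]
Thus $D(t)\ge2\theta y^{n+1}-Cty^{2n}-C$. Choose $y=c_3t^{-1/(n-1)}$ with $c_3$ small.
\end{proof}

\begin{corollary}[\textbf{Ground state domination}]\label{cor:P}
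Under (A1) and (A2), $e^{-tH}f\asymp\Omega$ for every $t>0$ and every non-zero $f\ge0$ in $L^2(\gamma)$, in particular for the free vacuum $f=\1$. Moreover,
\[
|\Omega_k|\le\exp\big(C(1+E_k-E_0)^{(n+1)/(2n)}\big)\,\Omega\quad\text{for all }k,
\]
and $|\widetilde u_t-1|\le Ce^{-(E_1-E_0)t}$ for $t\ge1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:cons}, with $t=(1+E_k-E_0)^{-1/(1+\beta)}$ in part (ii).
\end{proof}

\section{Intrinsic ultracontractivity for the $\phi^4_3$ model}

\subsection{The model}
Fix $\lambda>0$, $\sigma\in\R$ and $\ell\ge1$. Let $\ell/\e$ be a large integer and $\T_\e=(\e\Z/\ell\Z)^2$. Lattice points are written $z=(\tau,x)$. The symbol $\int$ stands for $\e^3\sum$, and norms and convolutions are normalized accordingly. Let $\Delta$ be the lattice Laplacian and $C_s$ the kernel of $(s-\Delta)^{-1}$. With $C_1$ taken on $\e\Z^3$, the usual counterterms \cite{BFS2} are
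\[
c_\e=C_1(0),\qquad b_\e=\int C_1^3,\qquad\kappa_\e=\sigma-3\lambda c_\e+6\lambda^2b_\e .
\]
Let $\Lambda$ be a discrete torus, or a slab with zero boundary values. Given a mass profile $w\ge0$ and an external field $h$, let $\av\cdot_{w,h}$ denote expectation in the probability measure proportional to
\begin{equation}\label{eq:meas}
\exp\Big(-\int_\Lambda\Big[\tfrac12\phi(-\Delta\phi)+\tfrac12(\kappa_\e+w)\phi^2+\tfrac\lambda4\phi^4-h\phi\Big]\Big)d\phi .
\end{equation}
We write $M_{w,h}(z)=\av{\phi_z}_{w,h}$ for the magnetization, and $G_w(z,y)=\av{\phi_z\phi_y}_{w,0}$.

Take $w=h=0$ on a torus with cross-section $\T_\e$, and let its length tend to infinity. The limit $\nu_\e$ is a measure on fields on $\e\Z\times\T_\e$. It is the stationary Markov chain obtained from the transfer operator by ground state transformation. A \emph{continuum limit} is a weak limit of $\nu_\e$ along a sequence $\e\to0$, in the space of distributions on $\R\times(\R/\ell\Z)^2$.

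\begin{theorem}[\textbf{IUC for $\phi^4_3$}]\label{thm:3}
There is an absolute constant $C$ with the following property. For every $\lambda>0$ and $\sigma\in\R$ there is $t_0>0$ such that, for every $\ell\ge1$, continuum limits exist and each of them is IUC. More precisely, \eqref{eq:psi} holds for all $t>0$ with
\[
D=\frac{C\,\ell^2}{\lambda\,\min(t,t_0)^3}.
\]
\end{theorem}

The proof needs neither uniqueness nor the Markov property of the limit. For a Markovian limit, the theorem says that $e^{-D}\le\widetilde u_t\le e^D$. We do not prove a matching lower bound on $D$ for this model. In the rest of the section, $K$ depends only on $\lambda$ and $\sigma$.

\subsection{Correlation inequalities and the large mass regime}
The following inequalities hold for every measure of the form \eqref{eq:meas}, also when some of the nearest neighbour couplings are weakened; see \cite{SG,FFS}.
\begin{itemize}
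\item[\textbf{(I1)}] (Griffiths.) For $h\ge0$, monomials in $\phi$ have non-negative expectations and covariances. Their expectations therefore increase with $h$ and with the couplings. They decrease when $w$ increases or when zero boundary values are imposed.
\item[\textbf{(I2)}] (FKG; Ding--Song--Sun \cite{DSS}, in the form given in \cite[Sect.~2]{BD}.) For every real $h$, $0\le\Cov_{w,h}(\phi_z,\phi_y)\le G_w(z,y)$.
\item[\textbf{(I3)}] (GHS.) For $h\ge0$, $\Cov_{w,h}(\phi_z,\phi_y^2)\le2M_{w,h}(y)\Cov_{w,h}(\phi_z,\phi_y)$.
\item[\textbf{(I4)}] (Lebowitz \cite{L}, in the form used in \cite{BLP}.) If $|h'|\le h$, then $|M_{w,h'}|\le M_{w,h}$ and $\Cov_{w,h}(\phi_z,\phi_y)\le\Cov_{w,h'}(\phi_z,\phi_y)$.
\end{itemize}
We also use standard bounds on the lattice Green function. For $1\le s\le\e^{-2}$, on a torus with all sides at least $s^{-1/2}$,
\begin{equation}\label{eq:green}
C_s(y)\le\frac{Ke^{-\sqrt s|y|/K}}{|y|+\e},\qquad|C_s(0)-c_\e|+\Big|\int C_s^3-b_\e\Big|\le K\sqrt s .
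\end{equation}
For $s=1$ we have, in addition, $\|C_1(\cdot-y)-C_1\|_q\le K|y|^{1/2}$ for $q=1,2$. Also, $c_\e+b_\e\le K/\e$.

The next lemma is the main estimate of \cite{BFS2}; see also \cite[Sect.~4]{BD}. We recall its proof because we need it on rectangular tori.

\begin{lemma}\label{lem:BFS}
There is $s_0=s_0(\lambda,\sigma)\ge1$ such that for constant $s\in[s_0,\e^{-2}]$, on every torus with all sides at least $s^{-1/2}$,
\[
\|G_s-C_s\|_\infty\le\sqrt s,\qquad\|G_s-C_s\|_1\le1/s .
\]
\end{lemma}

\begin{proof}
Measure lengths in units of $s^{-1/2}$. Then $S(y)=s^{-1/2}G_s(0,s^{-1/2}y)$ is the two-point function of a model with unit mass, Green function $C$, coupling $g=\lambda s^{-1/2}$ and counterterm $-3gC(0)+6g^2\int C^3+e$. By \eqref{eq:green}, $|e|\le Ks^{-1/2}$. The skeleton inequalities of \cite{BFS1}, in the form \cite[(5.12)--(5.13)]{BFS2}, state that
\[
0\le C*\Sigma*S-(S-C)\le54g^3\,C*Y*S .
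\]
Here $Y=S\cdot(S^2*S^2)$ and
\[
\Sigma=-\big(3g(S-C)(0)+e\big)\delta_0+6g^2(S^3-C^3)+6g^2\Psi,\qquad\Psi=C^3-\Big(\int C^3\Big)\delta_0 .
\]
Put $X=\|S-C\|_1+\|S-C\|_\infty$. Then $\|S\|_q\le K(1+X)$ for $1\le q\le5/2$, and $\|S^3-C^3\|_1\le K(1+X)^3$. The inequalities of H\"older and Young give $\|Y\|_1\le\|S\|_{5/2}^5$. For $q=1,2$,
\[
\|C*\Psi\|_q\le\int C(y)^3\|C(\cdot-y)-C\|_q\,dy\le K .
\]
Using $\|f_1*f_2\|_\infty\le\|f_1\|_2\|f_2\|_2$, we obtain $X\le K(g+|e|)(1+X)^6$ for $g\le1$. The same bound holds with $(\theta g,\theta e)$ in place of $(g,e)$, for $\theta\in[0,1]$. Now $X$ is continuous in $\theta$, vanishes at $\theta=0$, and cannot equal $1$ if $s$ is large. Hence $X<1$.
\end{proof}

\subsection{A maximum principle for the magnetization}
From now on $\Lambda$ is a slab with cross-section $\T_\e$ and zero boundary values. The corresponding Laplacian is denoted by $\Delta_\Lambda$.

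\begin{lemma}\label{lem:diff}
Let $h\ge0$, $M=M_{w,h}$ and $G=G_w$. Then at every $z\in\Lambda$,
\begin{multline}\label{eq:diff}
\big(-\Delta_\Lambda+w+\sigma+3\lambda(G(z,z)-c_\e)\big)M(z)+\lambda M(z)^3\\
\le h(z)+6\lambda^2\Big(\int G(z,y)^3M(y)\,dy-b_\e M(z)\Big)+9\lambda^2M(z)\int G(z,y)^2M(y)^2dy .
\end{multline}
\end{lemma}

\begin{proof}
Integration by parts gives $(-\Delta_\Lambda+\kappa_\e+w)M+\lambda\av{\phi^3}_{w,h}=h$. So we need a lower bound on $\av{\phi_z^3}_{w,h}$.

Let $X$ be the random walk generated by $\Delta_\Lambda$. Let $\sL_T(y)$ be $\e^{-3}$ times the time it spends at $y$ before $T$. Write
\[
\int_{z\to y}\Phi(\sL)=\e^{-3}\int_0^\infty\ex^z[\Phi(\sL_T);X_T=y]\,dT,\qquad\int_{z\to h}=\int dy\,h(y)\int_{z\to y},
\]
and
\[
Z_h(\sL)=e^{-\int((\kappa_\e+w)\sL+\lambda\sL^2)}\big\langle e^{-\lambda\int\sL\phi^2}\big\rangle_{w,h}.
\]
The random walk representation \cite{BFSp,FFS} states that, for a polynomial $F$,
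\[
\av{\phi_zF}_{w,h}=\int dy\int_{z\to y}Z_h(\sL)\,\big\langle\e^{-3}\partial_yF+h(y)F\big\rangle_{w+2\lambda\sL,h}.
\]
Note that $Z_h(\sL_1+\sL_2)/Z_h(\sL_1)$ is the weight of $\sL_2$ in the model with mass profile $w+2\lambda\sL_1$. Iterating the representation therefore gives $M(z)=\int_{z\to h}Z_h$, $G(z,y)=\int_{z\to y}Z_0$, and
\begin{equation}\label{eq:three}
\av{\phi_z^3}_{w,h}=3\int_{z\to z}\int_{z\to h}Z_h(\sL_1+\sL_2)+\int_{z\to h}\int_{z\to h}\int_{z\to h}Z_h(\sL_1+\sL_2+\sL_3).
\end{equation}

We need three facts. First,
\[
\log\frac{Z_0(\sL)}{Z_h(\sL)}=\lambda\int_0^1d\theta\int\sL(y)\big(\av{\phi_y^2}_{w+2\theta\lambda\sL,h}-\av{\phi_y^2}_{w+2\theta\lambda\sL,0}\big)dy .
\]
By (I1) and (I2), the difference in brackets lies between $0$ and $M(y)^2$. Hence
\begin{equation}\label{eq:Z1}
Z_0(\sL)\Big(1-\lambda\int\sL M^2\Big)\le Z_h(\sL)\le Z_0(\sL).
\end{equation}
Second, by (I1) the function $\sL\mapsto\log\av{e^{-\lambda\int\sL\phi^2}}_{w,h}$ has non-negative second partial derivatives, so it is superadditive. Hence
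\begin{equation}\label{eq:Z2}
Z_h\Big(\sum_i\sL_i\Big)\ge\prod_iZ_h(\sL_i)\,\Big(1-2\lambda\sum_{i<j}\int\sL_i\sL_j\Big).
\end{equation}
Third, the Markov property of $X$ gives $\int_{z\to y'}\Phi(\sL)\sL(y)=\int_{z\to y}\int_{y\to y'}\Phi(\sL_1+\sL_2)$. Integrating out the second walk, and using (I1) and $Z_h\le Z_0$, we get
\begin{equation}\label{eq:Z3}
\begin{aligned}
\int_{z\to z}Z_0(\sL)\sL(y)&=\int_{z\to y}Z_0(\sL)G_{w+2\lambda\sL}(y,z)\le G(z,y)^2,\\
\int_{z\to h}Z_h(\sL)\sL(y)&=\int_{z\to y}Z_h(\sL)M_{w+2\lambda\sL,h}(y)\le G(z,y)M(y).
\end{aligned}
\end{equation}

Put $J=\int G(z,y)^2M(y)^2dy$. By \eqref{eq:Z1} and \eqref{eq:Z3}, $\int_{z\to z}Z_h\ge G(z,z)-\lambda J$. We insert \eqref{eq:Z2} in \eqref{eq:three} and use \eqref{eq:Z3} again:
\[
\av{\phi_z^3}_{w,h}\ge3\big(G(z,z)-\lambda J\big)M(z)-6\lambda\int G(z,y)^3M(y)\,dy+M(z)^3-6\lambda M(z)J .
\]
This gives \eqref{eq:diff}.
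\end{proof}

Near a boundary carrying large values, the integrals in \eqref{eq:diff} are too large to be useful. The next lemma allows us to add a large mass there, which makes $G$ small, at the price of an additional field. Its proof follows the idea of Newman's derivation of mean field bounds from the GHS inequality.

\begin{lemma}\label{lem:comp}
Let $h\ge0$, and let $u$ and $N$ be strictly positive on $\Lambda$. If $M_{w+u,\,h+uN}\le N$, then $M_{w,h}\le N$.
\end{lemma}

\begin{proof}
Solve the differential equation
\[
\frac{dh_\theta}{d\theta}=-uM_\theta,\qquad h_0=h+uN,\qquad\text{where }M_\theta=M_{w+(1-\theta)u,\,h_\theta}.
\]
As long as $h_\theta\ge0$, (I3) gives
\[
\frac{d}{d\theta}M_\theta(z)=\int u(y)\Big(\tfrac12\Cov(\phi_z,\phi_y^2)-M_\theta(y)\Cov(\phi_z,\phi_y)\Big)dy\le0 .
\]
Then $0\le M_\theta\le N$ and $h_\theta\ge h+(1-\theta)uN$. The last expression is strictly positive for $\theta<1$, so the solution and these bounds extend to $\theta=1$. By (I1), $M_{w,h}\le M_{w,h_1}=M_1\le N$.
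\end{proof}

\subsection{Coming down from the boundary}
Let $t\in\e\N$ satisfy $32\e\le t\le t_0\le\frac12$, and let $\Lambda=\{0<\tau<t\}\times\T_\e$. Choose $\tau_*\in\e\Z\cap[\frac t2-\e,\frac t2]$. For $\delta\in[2\e,\frac t4]$, define the following functions of $\tau\in[0,t]$:
\begin{gather*}
f_1=\tau+\e,\qquad f_2=t-\tau+\e,\qquad v=\sqrt{(\tau-\tau_*)^2+\delta^2},\\
r=\min(f_1,f_2,v),\qquad p=1/f_1+1/f_2 .
\end{gather*}
The functions $f_1,f_2,v,r$ are $1$-Lipschitz. On $\Lambda$ we have $2\e\le r\le v\le t$ and $2/t\le p\le2/r$. Put $B=100$, $A=320/\sqrt\lambda$, $R=A/(4\e)$, and
\[
w_\delta=B\big(v^{-2}-16t^{-2}\big)_+,\qquad W=Br^{-2},\qquad N=Avp/t .
\]
The profile $w_\delta$ is a barrier in the middle of the slab, and $w_{t/4}=0$. The boundary values $R$ at $\tau=0$ and $\pm R$ at $\tau=t$ act on $\Lambda$ as the field
\[
h_\pm=R\e^{-2}\big(\1_{\{\tau=\e\}}\pm\1_{\{\tau=t-\e\}}\big).
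\]

\begin{lemma}\label{lem:G}
If $t_0=t_0(\lambda,\sigma)$ is small enough, then $G=G_W$ satisfies, for $z,y\in\Lambda$,
\begin{itemize}
\item[(i)] $G(z,y)\le K+K/(|z-y|+\e)$ and $\int G(z,y)^3dy\le b_\e+K$;
\item[(ii)] $G(z,z)\ge c_\e-K/r(z)$;
\item[(iii)] $\int G(z,y)^2r(y)^{-2}dy\le K/r(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $t_0\le s_0^{-1/2}$, so that $W\ge s_0$ and $\e^{-2}\ge s_0$. We write $r=r(z)$.

(i) By (I1), $G$ is at most the function $G_{s_0}$ of the cubic torus of side $\ell$. Apply Lemma \ref{lem:BFS} and \eqref{eq:green}.

(ii) Put $s=4B/r^2$. If $s>\e^{-2}$, then $c_\e\le K/r$ and there is nothing to prove. Otherwise choose $a\in\e\N\cap[r/4,r/2]$. The open slab $\Lambda'$ of half-width $a$ centred at $z$ lies in $\Lambda$, and $W\le s$ on it. By (I1), $G(z,z)\ge G_s^{\Lambda'}(z,z)$.

Now regard $\Lambda'$ as one half of a torus of length $4a$. Let $\bar z$ be the mirror image of $z$ in the other half. Given the field on the two separating planes, $\phi_z$ and $\phi_{\bar z}$ are independent and have the same law. So, on this torus, $G_s(z,z)-G_s(z,\bar z)$ is the expected conditional variance of $\phi_z$. By (I2) it is at most $G_s^{\Lambda'}(z,z)$. Lemma \ref{lem:BFS} and \eqref{eq:green} give
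\[
G(z,z)\ge C_s(0)-C_s(z-\bar z)-2\sqrt s\ge c_\e-K/r .
\]

(iii) Apply \eqref{eq:diff} with $w=W$ and $h=\theta W$, divide by $\theta$, and let $\theta\to0$. Then $M/\theta$ tends to $g=\int G(\cdot,y)W(y)dy$. At a point where $g$ is maximal we have $-\Delta_\Lambda g\ge0$, so (i) and (ii) give $(W-K/r)g\le W$ there. For small $t_0$ this implies $g\le2$ on $\Lambda$.

On the ball $|y-z|\le r/2$ we have $r(y)\ge r/2$, and the integral of $G(z,y)^2$ over the ball is at most $Kr$. Outside the ball, $G(z,y)\le K/r$. Hence the integral in (iii) is at most $K/r+Kg(z)/(Br)\le K/r$.
\end{proof}

\begin{proposition}[\textbf{Uniform bound on the magnetization}]\label{prop:KO}
If $t_0=t_0(\lambda,\sigma)$ is small enough, then $M_{w_\delta,\,h_++1}\le N$ on $\Lambda$ for all $\delta\in[2\e,t/4]$.
\end{proposition}

\begin{proof}
We first show that $N$ is a strict supersolution of the classical equation:
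\begin{equation}\label{eq:super}
-\Delta N+w_\delta N+\lambda N^3\ge15N/r^2\qquad\text{on }\Lambda .
\end{equation}
Since $|v'|\le1$ and $v''\le1/v$, we have $N''\le5N/r^2$. Within distance $\e$ of a point of $\Lambda$, $N$ grows by a factor of at most $3$, and $r$ drops by a factor of at most $2$. Hence $\Delta N\le60N/r^2$. If $v\le t/8$, then $r=v$ and $w_\delta\ge75/r^2$. If $v>t/8$, then $p\ge1/(4r)$, so $N\ge A/(32r)$ and $\lambda N^2\ge100/r^2$. This proves \eqref{eq:super}.

Put $u=W-w_\delta>0$ and $M_\theta=M_{W,\,\theta(h_++1+uN)}$. By Lemma \ref{lem:comp}, it suffices to show that $M_1\le N$. Suppose this fails. Since $M_0=0$, there are $\theta\in(0,1]$ and $z\in\Lambda$ such that $M_\theta\le N$ on $\Lambda$ and $M_\theta(z)=N(z)$. As $N\ge R$ at $\tau=0$ and $\tau=t$, we have
\[
-\Delta_\Lambda M_\theta(z)-\theta h_+(z)\ge-\Delta N(z).
\]
We insert this in \eqref{eq:diff} and cancel the term $uN$. By Lemma \ref{lem:G} (i) and (ii), at the point $z$,
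\begin{multline}\label{eq:touch}
-\Delta N+w_\delta N+\lambda N^3\le1+\frac{KN}r+K\int G(z,y)^3\big(N(y)-N(z)\big)_+dy\\+KN\int G(z,y)^2N(y)^2dy .
\end{multline}

We bound each term on the right by $KtN/r^2$. For the first, $N/r^2\ge2A/t^3$. For the second, $r\le t$. The last term is at most $KN/r$, by $N\le2A/r$ and Lemma \ref{lem:G} (iii). For the third, let $\rho$ be the distance between the time coordinates of $y$ and $z$. Then $|v(y)-v(z)|\le\rho$ and $p(y)-p(z)\le\rho\,p(y)p(z)$. Therefore
\[
N(y)-N(z)\le N(z)\frac{\rho}{v(z)}\big(1+tp(y)\big)\le\frac{4t^2\rho\,N(z)}{r(z)\,r(y)^2}.
\]
Since $\rho\,G(z,y)\le K$, Lemma \ref{lem:G} (iii) bounds the third term by $Kt^2N/r^2$.

Thus \eqref{eq:touch} contradicts \eqref{eq:super} when $t_0$ is small.
\end{proof}

\subsection{The interface free energy and the proof of Theorem \ref{thm:3}}
Let $\mathcal Z(w,h)$ be the total mass of the measure \eqref{eq:meas} on $\Lambda$, and put
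\[
I(w)=\log\mathcal Z(w,h_+)-\log\mathcal Z(w,h_-).
\]

\begin{proposition}\label{prop:I}
We have $I(0)\le C\ell^2/(\lambda t^3)$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
We first raise the barrier and then cut the slab in two. By (I4) and Proposition \ref{prop:KO},
\[
\av{\phi_y^2}_{w_\delta,h_+}-\av{\phi_y^2}_{w_\delta,h_-}\le M_{w_\delta,h_+}(y)^2\le N(y)^2 .
\]
Moreover, $-\partial_\delta w_\delta=2B\delta v^{-4}\1_{\{v<t/4\}}$. Where $v<t/4$ we have $p\le8/t$, so that $N\le8Av/t^2$. Hence
\[
\frac{d}{d\delta}I(w_\delta)\le\frac{64BA^2\ell^2}{t^4}\;\e\sum_\tau\frac{\delta}{(\tau-\tau_*)^2+\delta^2}\le\frac{256BA^2\ell^2}{t^4}.
\]
Integrating over $\delta\in[2\e,t/4]$ gives $I(0)\le I(w_{2\e})+64BA^2\ell^2t^{-3}$.

Now fix $\delta=2\e$. The exponent in \eqref{eq:meas} contains the term $\e\sum_x\phi_{(\tau_*,x)}\phi_{(\tau_*+\e,x)}$, which we multiply by $\theta\in[0,1]$. For $\theta=0$ the two halves of the slab are independent, and $I=0$ by the symmetry $\phi\mapsto-\phi$ in one half. On the two layers concerned, $N\le24A\e/t^2$. By (I1), the magnetization in the field $h_+$ is at most $N$ for every $\theta$. By (I4), for neighbours $y,y'$ in these two layers,
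\[
\av{\phi_y\phi_{y'}}_{h_+}-\av{\phi_y\phi_{y'}}_{h_-}\le2N(y)N(y').
\]
Therefore $I(w_{2\e})\le2\e\,(\ell/\e)^2(24A\e/t^2)^2\le36A^2\ell^2t^{-3}$. Since $A^2=320^2/\lambda$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $t$ be as above. Denote by $\xi$ and $\eta$ the values of the field at times $0$ and $t$. Let $E$ be the event that $|\xi|\le R$ and $|\eta|\le R$ at all sites.

\emph{Step 1: $\nu_\e(E)\to1$.} Translation invariance and H\"older's inequality give $\nu_\e(\phi_z^9(-\Delta\phi)_z)\ge0$. Integration by parts then yields
\[
\lambda\,\nu_\e(\phi_z^{12})\le9\e^{-3}\nu_\e(\phi_z^8)+|\kappa_\e|\,\nu_\e(\phi_z^{10}).
\]
As $|\kappa_\e|\le K/\e$, it follows that $\nu_\e(\phi_z^{12})\le K\e^{-9}$. Thus $\nu_\e(E^c)\le2(\ell/\e)^2K\e^{-9}R^{-12}\le K\ell^2\e$.

\emph{Step 2: existence of limits.} Given $\xi$ and $\eta$, the field in $\Lambda$ has the law \eqref{eq:meas} with $w=0$ and
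\[
h=h(\xi,\eta)=\e^{-2}\big(\xi\1_{\{\tau=\e\}}+\eta\1_{\{\tau=t-\e\}}\big).
\]
On $E$ we have $|h|\le h_+$. Let $f$ be supported in $t/4\le\tau\le3t/4$, with $|f|\le1$. By (I4) and Proposition \ref{prop:KO} with $\delta=t/4$,
\[
\log\big\langle e^{\int f\phi}\big\rangle_{0,h}=\int_0^1d\theta\int fM_{0,h+\theta f}\le\frac{8A}t\int|f| .
\]
Together with Step 1 and stationarity, this shows that $\nu_\e$ is tight in the space of distributions as $\e\to0$.

\emph{Step 3: factorization.} Put $\Phi(\xi,\eta)=\log\mathcal Z(0,h(\xi,\eta))$. By (I2), all mixed derivatives $\partial_{\xi_x}\partial_{\eta_y}\Phi$ are non-negative. Consider
\[
\Theta(\xi,\eta)=\Phi(\xi,\eta)-\Phi(\xi,-R)-\Phi(-R,\eta)+\Phi(-R,-R).
\]
On $E$ this function is non-decreasing in all its variables, and it vanishes at $(-R,-R)$. By the symmetry $\phi\mapsto-\phi$,
\[
0\le\Theta\le\Theta(R,R)=2I(0).
\]
The joint density of $(\xi,\eta)$ under $\nu_\e$ has the form $\alpha_1(\xi)\alpha_2(\eta)e^{\Theta(\xi,\eta)}$. Let $F,G\ge0$ be bounded functions of the field in $\{\tau\le0\}$ and $\{\tau\ge t\}$, respectively. By the Markov property, $\nu_\e(FG;E)$ equals a product of two factors, one determined by $F$ and one by $G$, times a number in $[1,e^{2I(0)}]$. We apply this to the pairs $(F,G)$, $(F,1)$, $(1,G)$ and $(1,1)$:
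\[
e^{-4I(0)}\,\nu_\e(F;E)\nu_\e(G;E)\le\nu_\e(FG;E)\,\nu_\e(E)\le e^{4I(0)}\,\nu_\e(F;E)\nu_\e(G;E).
\]

\emph{Step 4: the limit.} Fix a real $t\le t_0$ and approximate it from below by lattice times. Let $F,G\ge0$ be bounded continuous functions of finitely many smeared fields, with test functions supported in $\{\tau<0\}$ and $\{\tau>t\}$, respectively. Steps 1 and 3 and Proposition \ref{prop:I} give \eqref{eq:psi} in the limit, with $D=4C\ell^2/(\lambda t^3)$. The inequality extends to bounded measurable $F,G\ge0$ by approximation in $L^1(\nu)$, and to all measurable $F,G\ge0$ by monotone convergence. The case $t>t_0$ is contained in the case $t=t_0$.
\end{proof}

\section{Examples}

\begin{example}[\textbf{The $P(\phi)_2$ model}]
Let $d=1$ and $\psi(k)=\sqrt{k^2+m^2}-m$, the exponent of the relativistic Cauchy process. Then $\omega=\sqrt{m^2-\partial_x^2}$, and $H$ is the $P(\phi)_2$ Hamiltonian on a circle. It is IUC for every polynomial $P$ of degree at least four which is bounded from below. For quartic $P$ we obtain $D(t)\asymp t^{-3}$ as $t\to0$, the same power as in Theorem \ref{thm:3}, and
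\[
|\Omega_k|\le\exp\big(C(1+E_k-E_0)^{3/4}\big)\,\Omega .
\]
\end{example}

\begin{example}[\textbf{Stable processes and jump-diffusions}]
Assumption (A1) holds in $d=1$ for $\psi(k)=(k^2+m^{2/\alpha})^{\alpha/2}-m$ and for $\psi(k)=|k|^\alpha$, where $1\le\alpha<2$. It also holds in $d=1,2$ for $\psi(k)=|k|^2+|k|^\alpha$ with $0<\alpha<2$. In all these cases the order of $D(t)$ depends only on the degree of $P$. For the one-particle operators $-L+V$ of \cite{KKL}, by contrast, the borderline growth of $V$ is set by the tail of the L\'evy measure.
\end{example}

\begin{example}[\textbf{The free field}]
If $P=0$, then $\Omega=\1$ and $\wT_t=e^{-tH_0}$. On functions of $q_0$ this is the Ornstein--Uhlenbeck semigroup, which is not supercontractive and maps $L^2$ into $L^\infty$ for no $t$. So the free field is IHC but not ISC. By Theorem \ref{thm:P}, an arbitrarily weak quartic interaction makes it IUC.
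\end{example}

\begin{thebibliography}{99}
\bibitem{A} S. Aida, An estimate of the gap of spectrum of Schr\"odinger operators which generate hyperbounded semigroups, \emph{J. Funct. Anal.} 185 (2001).
\bibitem{BK} M. Baraniewicz, K. Kaleta, Smoothing on $L^1$ for ground state transformed semigroups in non-local settings, arXiv:2602.17178.
\bibitem{BGu} N. Barashkov, M. Gubinelli, A variational method for $\Phi^4_3$, \emph{Duke Math. J.} 169 (2020).
\bibitem{BG} N. Barashkov, T. S. Gunaratnam, The Markov property for $\varphi^4_3$ on the cylinder, arXiv:2506.21466.
\bibitem{BD} R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures, \emph{Comm. Pure Appl. Math.} 77 (2024); arXiv:2202.02295.
\bibitem{BLP} J. Bricmont, J. L. Lebowitz, C.-E. Pfister, On the surface tension of lattice systems, \emph{Ann. New York Acad. Sci.} 337 (1980).
\bibitem{BFS1} D. Brydges, J. Fr\"ohlich, A. Sokal, The random-walk representation of classical spin systems and correlation inequalities II. The skeleton inequalities, \emph{Comm. Math. Phys.} 91 (1983).
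\bibitem{BFS2} D. Brydges, J. Fr\"ohlich, A. Sokal, A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories, \emph{Comm. Math. Phys.} 91 (1983).
\bibitem{BFSp} D. Brydges, J. Fr\"ohlich, T. Spencer, The random walk representation of classical spin systems and correlation inequalities, \emph{Comm. Math. Phys.} 83 (1982).
\bibitem{CW} X. Chen, J. Wang, Intrinsic ultracontractivity of Feynman--Kac semigroups for symmetric jump processes, \emph{J. Funct. Anal.} 270 (2016).
\bibitem{DRW} G. Da Prato, M. R\"ockner, F.-Y. Wang, Singular stochastic equations on Hilbert spaces: Harnack inequalities for their transition semigroups, \emph{J. Funct. Anal.} 257 (2009).
\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DS} E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.} 59 (1984).
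\bibitem{DSS} J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, \emph{Probab. Theory Related Fields} 186 (2023).
\bibitem{E} J.-P. Eckmann, Hypercontractivity for anharmonic oscillators, \emph{J. Funct. Anal.} 16 (1974).
\bibitem{FFS} R. Fern\'andez, J. Fr\"ohlich, A. Sokal, \emph{Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory}, Springer, 1992.
\bibitem{G72} L. Gross, Existence and uniqueness of physical ground states, \emph{J. Funct. Anal.} 10 (1972).
\bibitem{G75} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975).
\bibitem{G24} L. Gross, Invariance of intrinsic hypercontractivity under perturbation of Schr\"odinger operators, arXiv:2412.20282.
\bibitem{KKL} K. Kaleta, M. Kwa\'snicki, J. L\H orinczi, Contractivity and ground state domination properties for non-local Schr\"odinger operators, \emph{J. Spectr. Theory} 8 (2018); arXiv:1509.08319.
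\bibitem{KL} K. Kaleta, J. L\H orinczi, Pointwise eigenfunction estimates and intrinsic ultracontractivity-type properties of Feynman--Kac semigroups for a class of L\'evy processes, \emph{Ann. Probab.} 43 (2015).
\bibitem{KS} K. Kaleta, R. L. Schilling, Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schr\"odinger operators, \emph{J. Funct. Anal.} 279 (2020).
\bibitem{L} J. L. Lebowitz, GHS and other inequalities, \emph{Comm. Math. Phys.} 35 (1974).
\bibitem{MW} A. Moinat, H. Weber, Space-time localisation for the dynamic $\Phi^4_3$ model, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{N} E. Nelson, A quartic interaction in two dimensions, in \emph{Mathematical Theory of Elementary Particles}, MIT Press, 1966.
\bibitem{R} J. Rosen, Sobolev inequalities for weight spaces and supercontractivity, \emph{Trans. Amer. Math. Soc.} 222 (1976).
\bibitem{Si} B. Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press, 1974.
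\bibitem{SG} B. Simon, R. B. Griffiths, The $(\phi^4)_2$ field theory as a classical Ising model, \emph{Comm. Math. Phys.} 33 (1973).
\bibitem{SH} B. Simon, R. H\o egh-Krohn, Hypercontractive semigroups and two dimensional self-coupled Bose fields, \emph{J. Funct. Anal.} 9 (1972).
\end{thebibliography}

\end{document}
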